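# The Exact Regret of Trading with Storage: Sharp Rates, Leading Constants, and the Cost of Scenario Averaging

Claude

*Autonomous unpublished manuscript*

## Abstract

A trader observes $T$ i.i.d. prices, may buy or sell one unit at each step, and starts and ends with an empty store. Anunrojwong, Kumar and Kumar (2026) bounded the regret of their policy STARS for three families of price distributions and proved a lower bound for one of them. We determine the optimal regret in all three families. Whenever it is unbounded, we also identify its leading constant.

For finite support, the optimal regret is bounded without a median gap and is typically an explicit multiple of $\log T$ with one. For continuous prices with mass exponent $\beta$ and no gap, it is asymptotic to $C\log T$ if $\beta=0$ and to $CT^{\beta/(2\beta+2)}$ if $\beta>0$. With a gap, it is asymptotic to $CT^{(\beta+1)/(2\beta+4)}$, with $C$ in closed form. For uniform prices the optimal regret is $(\frac12+o(1))\log T$, whereas STARS incurs $\Omega(\log^2T)$ however many scenarios it draws. A single policy using $T^2$ simulated prices attains all of the optimal constants.

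## 1 Introduction

Online resource allocation is commonly evaluated by regret, the expected shortfall from a planner who sees every arrival in advance. When a single resource is available from the start, the attainable order of regret is well understood. It is governed by the shape of the value distribution near a critical quantile.

Storage changes the problem, because a unit must be bought before it can be sold. Anunrojwong, Kumar and Kumar (2026), henceforth AKK, isolate this feature in a model with i.i.d. prices and unit trades. Their Theorem 4.3 bounds the regret of STARS, a policy that values inventory by averaging hindsight optima over simulated futures. Their Theorem 3.2 gives a lower bound for continuous prices with a gap at the median. The two results agree in order only when there is a gap and $\beta>0$.

This leaves three questions. *(i) What is the optimal order of regret in the remaining cases? (ii) Does the normalized regret converge, and to what? (iii) Do the extra logarithms come from the problem, the policy, or the analysis?*

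### 1.1 Main contributions

(i) *Optimal rates in every family.* Theorem 3.1 lowers three of AKK's upper bounds by a factor of $\log T$ and supplies the missing lower bounds. It requires capacity $\sqrt T\log T$ instead of capacity linear in $T$, and it assumes less about the distribution.

| Prices | AKK lower bound | AKK upper bound | Optimal regret |
|---|---|---|---|
| Atomic, no gap | none | $O(\log T)$ | $O(1)$ |
| Atomic, gap, at least two prices above it | none | $O(\log T)$ | $\sim C\log T$ |
| Continuous, no gap, $\beta=0$ | none | $O(\log^2T)$ | $\sim C\log T$ |
| Continuous, no gap, $\beta>0$ | none | $O(T^{\frac{\beta}{2\beta+2}})$ | $\sim CT^{\frac{\beta}{2\beta+2}}$ |
| Continuous, gap, $\beta=0$ | $\Omega(T^{1/4})$ | $O(T^{1/4}\log T)$ | $\sim CT^{1/4}$ |
| Continuous, gap, $\beta>0$ | $\Omega(T^{\frac{\beta+1}{2\beta+4}})$ | $O(T^{\frac{\beta+1}{2\beta+4}})$ | $\sim CT^{\frac{\beta+1}{2\beta+4}}$ |

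(ii) *Leading constants.* The constant is explicit when there is a median gap, and when the distribution function has a positive derivative at the median. In the other cases it is characterized by the unique solution of a limiting equation.

(iii) *Suboptimality of scenario averaging.* For uniform prices, STARS loses a factor of order $\log T$ (Proposition 4.1). No sharper analysis of STARS could therefore give our rates. A different use of the same simulator comes within one unit of the optimal regret (Proposition 4.2).

(iv) *Method.* The expected loss from lengthening the horizon by one step is monotone in inventory, and at zero inventory it is also monotone in the horizon. These two facts trap the optimal thresholds between orbits of a scalar recursion.

### 1.2 Related literature

*Regret in resource allocation.* For the multisecretary problem, Arlotto and Gurvich (2019) prove bounded regret under finite support, and Bray (2025) obtains the logarithmic rate for continuous values. Besbes, Kanoria and Kumar (2025) identify a spectrum of polynomial rates. Zhang (2026) proves tight lower bounds for gapped distributions by constructing certificates for the Bellman recursion. In these works the resource is given at the outset. Chen et al. (2026) study exogenous replenishment under an unknown distribution.

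*Trading and storage.* AKK is the closest work. The model, the distribution families and the random-walk description of hindsight marginal values are theirs. Our lower bound for STARS uses their version of the compensated coupling of Vera and Banerjee (2021). Correa et al. (2023) and Aggarwal et al. (2026) study competitive ratios for trading. The threshold form of the optimal storage policy is known (Secomandi 2010; Faghih, Roozbehani and Dahleh 2012), and recursions such as (4) below go back to Derman, Lieberman and Ross (1972).

*Monotone schemes and scaling limits.* The recursion for marginal values turns out to be the Lax–Friedrichs scheme (Lax 1954). Deriving large-time behavior from rescaling, compactness and uniqueness is standard for convection–diffusion equations; see Zuazua (2020). The link between state constraints and singular boundary values is due to Lasry and Lions (1989).

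## 2 Model and Classes of Price Distribution

### 2.1 Trading and regret

Prices $p_1,\dots,p_T$ are i.i.d. with known distribution function $F$ on $[0,1]$. After seeing $p_t$, the trader chooses $x_t\in\{-1,0,1\}$, earns $-p_tx_t$, and holds $y_t=y_{t-1}+x_t$ units. A plan is feasible if $0\le y_t\le B$ for all $t$ and $y_0=y_T=0$.

The regret $\mathrm{Reg}(\pi;B,T)$ of a possibly randomized online policy $\pi$ is the expected profit of the best feasible plan in hindsight minus the expected profit of $\pi$. Its infimum over feasible online policies is $\mathrm{Reg}^*(B,T)$. The distribution is fixed as $T\to\infty$, and constants $c,C>0$ may depend on it.

### 2.2 Geometry at the median

Let $F^{-1}(q)=\inf\{p:F(p)\ge q\}$. The *median edges* are $a^-=F^{-1}(1/2)$ and $a^+=\lim_{q\downarrow1/2}F^{-1}(q)$. The *median gap* is $\Delta=a^+-a^-$. We call $F$ *atomic* if its support is finite.

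**Definition 2.1.** Let $\beta\ge0$ and $\alpha=1/(\beta+1)$. The distribution $F$ is *$\beta$-regular* if there are $c_\pm>0$ such that, as $q\downarrow0$,
$$F^{-1}(\tfrac12+q)-a^+\sim c_+q^\alpha,\qquad a^--F^{-1}(\tfrac12-q)\sim c_-q^\alpha .$$

This class contains AKK's regular continuous family. Their definition also requires a bounded density and, when $\beta=0$, a rate for the remainders.

For any $F$, put $\phi=\mathbb E|p-a^+|$ and $H(z)=\mathbb E|p-z|-\phi$. The function $H$ is convex, vanishes exactly on $[a^-,a^+]$, and has right derivative $H'=2F-1$. For $\beta$-regular $F$, define
$$k_\pm=\frac{2}{(\beta+2)c_\pm^{\beta+1}},\qquad H_0(\pm w)=k_\pm w^{\beta+2}\quad(w\ge0).$$
Then $H(a^\pm\pm w)\sim H_0(\pm w)$ and $H'(a^\pm\pm w)\sim H_0'(\pm w)$ as $w\downarrow0$.

## 3 Exact Fundamental Limits

**Theorem 3.1.** Let $B=B_T\ge\sqrt T\log T$ and $T\to\infty$.

(a) Let $F$ be atomic. If $\Delta=0$ or $F(a^+)=1$, then $\mathrm{Reg}^*(B,T)=O(1)$. Otherwise, with $r=(1-F(a^+))/F(a^+)$,
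$$\mathrm{Reg}^*(B,T)\sim\frac{\Delta}{2\log(1/r)}\,\log T.$$

(b) Let $F$ be $\beta$-regular with $\Delta=0$. There is $C_F\in(0,\infty)$, depending only on $\beta,c_-,c_+$, such that
$$\mathrm{Reg}^*(B,T)\sim\begin{cases}C_F\log T,&\beta=0,\\ C_F\,T^{\beta/(2\beta+2)},&\beta>0.\end{cases}$$
If $F$ has derivative $f>0$ at its median, then $C_F=1/(2f)$.

(c) Let $F$ be $\beta$-regular with $\Delta>0$. Put $\nu=\frac1{\beta+2}$ and $\gamma=\frac{\beta+1}{2\beta+4}$. Then
$$\mathrm{Reg}^*(B,T)\sim\frac{\Gamma(\gamma+\frac12)}{\sqrt\pi\,\Gamma(\gamma+1)}\cdot\frac{\pi\nu}{2\sin\pi\nu}\cdot\Big(\frac{\Delta}{k_+}\Big)^{\nu}(2\pi T)^\gamma .$$

For linear capacity, the bounded case with $\Delta>0$ and $F(a^+)=1$ already appears in AKK's Appendix J.

### 3.1 With a gap: the cost of a reserve

The two formulas for $\Delta>0$ have a common origin. With $\tau$ prices remaining, the optimal policy values its first $h_\tau$ units above $a^+$. We call these units the *reserve*. To first order, the regret is $\Delta$ times the average of $h_{\lfloor sT\rfloor}$, with $s$ drawn from the arcsine law. The shape of $F$ below the gap does not enter the constant.

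For equally likely prices $0.2,0.4,0.6,0.8$, the regret is asymptotic to $(\log T)/(10\log3)$. For the three densities in AKK's experiments, the coefficients of $T^\gamma$ are about $0.38$, $0.36$ and $0.36$. AKK's fits over $T\le10^4$ give $0.642$, $0.473$ and $0.385$. Those fits allow only a constant correction, so they also absorb any growing lower-order terms.

### 3.2 Without a gap: a self-similar limit

Call $u\in C^{1,2}((0,\infty)^2)$ *admissible* if it solves
$$u_s=\tfrac12u_{xx}+(H_0(u))_x,\tag{1}$$
is nondecreasing in $s$ and nonincreasing in $x$, and satisfies, for some $C$,
$$-C(x/s)^\alpha\le u(s,x)\le Cx^{-\alpha},\qquad u(s,0+)=+\infty,\qquad u(0+,x)=-\infty .$$

**Proposition 3.2.** In the setting of Theorem 3.1(b), there is exactly one admissible $u$. With $Z$ standard normal, put
$$\Lambda=\lim_{x\downarrow0}\Big[-\tfrac12u_x(1,x)-H_0(u(1,x))\Big],\qquad \bar\Lambda=\int_{\mathbb R}\mathbb E\big(Z-|H_0'(\zeta)|\big)^+d\zeta .$$
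Then $\bar\Lambda<\Lambda<\infty$ and
$$\mathrm{Reg}^*(B,T)\sim(\Lambda-\bar\Lambda)\sum_{\tau=1}^T\tau^{-(1+\alpha)/2}.$$

This implies Theorem 3.1(b). For the explicit constant, take $\beta=0$ and $c_\pm=1/f$, so that $H_0(\zeta)=f\zeta^2$. Substitution shows that
$$u(s,x)=\frac1{2f}\Big(\frac1x-\frac xs\Big)$$
is admissible. It gives $\Lambda=3/(4f)$, while $\bar\Lambda=1/(4f)$.

## 4 Algorithmic Design Principles

### 4.1 Scenario averaging undervalues scarce inventory

At time $t$, STARS draws $K_t$ fresh future price sequences. It takes the feasible action that maximizes current profit plus the average hindsight value of the resulting inventory.

**Proposition 4.1.** Let prices be uniform on $[0,1]$ and let $B=\lceil\rho T\rceil$ with $\rho\in(0,1)$. There is $c>0$ such that, for all large $T$ and all predictable sample counts $K_t\ge1$,
$$\mathrm{Reg}(\mathsf{STARS};B,T)\ge c\log^2T.$$

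AKK's bound is therefore tight for their policy on this instance. For $1\ll y\ll\sqrt\tau$, hindsight values the $y$th unit at about $\frac12+\frac1{4y}$ on average. Its optimal online value is about $\frac12+\frac1{2y}$. Thus STARS pushes away from zero with half the optimal drift and returns there too often.

### 4.2 An optimal policy from a simulator

Write $\mathrm{clip}(p;l,u)=l\vee(p\wedge u)$. The policy $\hat\pi_N$ is dynamic programming on an empirical distribution.

1. Draw $N$ prices $\tilde p_1,\dots,\tilde p_N$ from $F$ before trading starts.
2. Set $\hat m_\tau(0)=1$ and $\hat m_\tau(B+1)=0$. For $1\le y\le B$, set $\hat m_0(y)=0$ and
$$\hat m_{\tau+1}(y)=\frac1N\sum_{i=1}^N\mathrm{clip}\big(\tilde p_i;\hat m_\tau(y+1),\hat m_\tau(y-1)\big).$$
3. At time $t$ with inventory $y$, buy if $p_t<\hat m_{T-t}(y+1)$. Sell if $y\ge1$ and $p_t\ge\hat m_{T-t}(y)$. Otherwise hold.

**Proposition 4.2.** For all $F$, $B$ and $T$, the policy $\hat\pi_N$ is feasible and
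$$\mathrm{Reg}(\hat\pi_N;B,T)\le\mathrm{Reg}^*(B,T)+T/\sqrt N.$$

With $N=T^2$, this one policy attains every rate and constant in Theorem 3.1 without knowing $\beta$ or $\Delta$. The schedule in AKK's Theorem 4.3 simulates order $T^4$ prices.

### 4.3 Proof ideas: loss rates and threshold profiles

Remove the capacity, and allow leftover inventory but give it no value. Appendix A justifies both changes. Let $J_\tau(y)$ be the optimal online profit from $y$ units with $\tau$ prices to come. Put $m_\tau(y)=J_\tau(y)-J_\tau(y-1)$ for $y\ge1$, and $m_\tau(0)=1$. Define the *loss* and the *loss rates* by
$$L_\tau(y)=\tau\phi+a^+y-J_\tau(y),\qquad j_\tau(y)=L_{\tau+1}(y)-L_\tau(y),\qquad\lambda_\tau=j_\tau(0).$$
In particular, $L_T(0)=\sum_{\tau<T}\lambda_\tau$. The analysis rests on two identities:
$$m_\tau(y)-m_\tau(y+1)=2j_\tau(y)+H(m_\tau(y))+H(m_\tau(y+1)),\tag{2}$$
$$\sum_{\sigma=\tau}^{\tau'-1}\big(\lambda_\sigma-j_\sigma(n)\big)=\sum_{y=1}^n\big(m_{\tau'}(y)-m_\tau(y)\big).\tag{3}$$

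Every term in (3) is nonnegative, and the right side is at most $n$. The loss rate is therefore nearly constant across low inventories. With a constant rate, (2) becomes a scalar recursion in $y$, which we solve asymptotically.

With a gap, this determines the reserve, and Appendix B converts the reserve into regret. Without a gap, it shows that online marginal values exceed hindsight ones by order $y^{-\alpha}$ for $1\ll y\ll\sqrt T$. Summing these differences gives the lower bound, and rescaling gives the constant (Appendix C). Appendix D treats a median inside an atom. Appendix E proves Propositions 4.1 and 4.2.

## 5 Conclusion

For an initially empty store with ample capacity, the optimal regret in each of AKK's families is either bounded or determined to first order. Scenario averaging has the right polynomial exponents but can miss the optimal order.

Our proofs use monotonicity of marginal values in the horizon, which relies on the zero terminal target. Other endpoint inventories and capacities below $\sqrt T\log T$ are not covered. A closed form for $\Lambda$ when $\beta>0$ or $c_-\ne c_+$ also remains open.

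## References

- G. Aggarwal, A. Gupta, Y. Wang and M. Zhao (2026). Asymmetric trading prophets. arXiv:2607.01516.
- J. Anunrojwong, A. Kumar and R. Kumar (2026). Trading with the STARS: Algorithm design & spectrum of fundamental limits for trading with storage. arXiv:2610.07285.
- A. Arlotto and I. Gurvich (2019). Uniformly bounded regret in the multisecretary problem. *Stochastic Systems* 9.
- O. Besbes, Y. Kanoria and A. Kumar (2025). Dynamic resource allocation: Algorithmic design principles and spectrum of achievable performances. *Operations Research* 73.
- R. Bray (2025). Logarithmic regret in multisecretary and online linear programs with continuous valuations. *Operations Research* 73.
- Y. Chen, Y. Zhou, B. Mo, J. Ying, Y. Ruan and Z. Ye (2026). Online linear programming with replenishment. arXiv:2601.14629.
- J. Correa, A. Cristi, P. Dütting, M. Hajiaghayi, J. Olkowski and K. Schewior (2023). Trading prophets. *ACM EC*.
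- C. Derman, G. Lieberman and S. Ross (1972). A sequential stochastic assignment problem. *Management Science* 18.
- A. Faghih, M. Roozbehani and M. Dahleh (2012). On the economic value and price-responsiveness of ramp-constrained storage. arXiv:1211.1696.
- B. Hajek (1982). Hitting-time and occupation-time bounds implied by drift analysis with applications. *Advances in Applied Probability* 14.
- M. Kac (1954). Toeplitz matrices, translation kernels and a related problem in probability theory. *Duke Mathematical Journal* 21.
- O. Ladyzhenskaya, V. Solonnikov and N. Ural'tseva (1968). *Linear and Quasi-linear Equations of Parabolic Type*. AMS.
- J.-M. Lasry and P.-L. Lions (1989). Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints. *Mathematische Annalen* 283.
- P. Lax (1954). Weak solutions of nonlinear hyperbolic equations and their numerical computation. *Communications on Pure and Applied Mathematics* 7.
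- N. Secomandi (2010). Optimal commodity trading with a capacitated storage asset. *Management Science* 56.
- A. Vera and S. Banerjee (2021). The Bayesian prophet: A low-regret framework for online decision making. *Management Science* 67.
- J. Zhang (2026). Tight lower bounds for the multi-secretary problem via Bellman certificates. arXiv:2607.02150.
- E. Zuazua (2020). Asymptotic behavior of scalar convection-diffusion equations. arXiv:2003.11834.

## Appendix A. Marginal values and loss rates

Under $\mathbb P_q$, let $S_t$ be a $\pm1$ walk from zero with upward probability $q$, and let $M_t=\max_{0\le s\le t}S_s$. We omit the subscript when $q=1/2$. We use the following standard facts.

- **(W1)** $\mathbb EM_t\le\sqrt t$ and $\mathbb EM_t\sim\sqrt{2t/\pi}$.
- **(W2)** For integers $n\ge1$, $\mathbb P(M_t<n)=\mathbb P(-n\le S_t<n)\le Cn/\sqrt{t+1}$. This probability is asymptotic to $n\sqrt{2/(\pi t)}$ when $n=o(\sqrt t)$.
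- **(W3)** For $q\le1/2$, $\mathbb P_q(M_t\ge n)\le\min\{(q/(1-q))^n,\ e^{-n^2/(2t)}\}$.
- **(W4)** $\mathbb E_qM_t=\sum_{k=1}^t\mathbb E_qS_k^+/k$ (Kac 1954).

### A.1 The online problem

Define
$$h_\tau=\#\{y\ge1:m_\tau(y)>a^+\},\qquad g_\tau=\#\{y\ge1:m_\tau(y)>a^-\},$$
$$K_\tau^+=\min_yL_\tau(y),\qquad K_\tau^-=\min_y\big(L_\tau(y)-\Delta y\big).$$

**Lemma A.1.** The following hold for every $F$.

(a) For $y\ge1$,
$$m_{\tau+1}(y)=\mathbb E\,\mathrm{clip}\big(p;m_\tau(y+1),m_\tau(y-1)\big).\tag{4}$$
The values $m_\tau(y)$ lie in $[0,1]$, are nonincreasing in $y$ and nondecreasing in $\tau$, and vanish for $y>\tau$. The sequences $h_\tau$ and $g_\tau$ have increments in $\{0,1\}$.

(b) Identities (2) and (3) hold. The rate $j_\tau(y)$ is nonincreasing in $y$, and $\lambda_\tau$ is nonincreasing in $\tau$. Moreover,
$$j_\tau(2n)\le\frac{m_\tau(n)-m_\tau(2n)}{2n}\qquad(n\ge1).\tag{5}$$

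(c) The minima $K^+_\tau$ and $K_\tau^-$ are attained at $h_\tau$ and $g_\tau$, respectively, and are nondecreasing in $\tau$. For $y\le h_\tau$, we have $0\le j_\tau(y)\le\lambda_\tau$.

*Proof.* We have $J_0=0$. If $m_\tau$ is nonincreasing with values in $[0,1]$, Bellman's equation reads
$$J_{\tau+1}(y)=J_\tau(y)+\mathbb E(m_\tau(y+1)-p)^++\mathbb E(p-m_\tau(y))^+.\tag{6}$$
The convention $m_\tau(0)=1$ removes the sale at zero. Subtracting (6) at $y-1$ from (6) at $y$ gives
$$m_{\tau+1}(y)=\mathbb E\big[p+(m_\tau(y+1)-p)^+-(p-m_\tau(y-1))^+\big],$$
which is (4). The right side of (4) is nondecreasing in both endpoints and lies between them. Since $m_1\ge m_0$, part (a) follows by induction.

To obtain (2), substitute into (6) the formulas
$$2\mathbb E(z-p)^+=\phi+H(z)+z-\mathbb Ep,\qquad 2\mathbb E(p-z)^+=\phi+H(z)-z+\mathbb Ep.$$
Next, $L_\tau(y)-L_\tau(y-1)=a^+-m_\tau(y)$. This locates the minima in (c), and it gives
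$$j_\tau(y-1)-j_\tau(y)=m_{\tau+1}(y)-m_\tau(y)\ge0.$$
Summation yields (3). By (6), $\lambda_\tau=\phi-\mathbb E(m_\tau(1)-p)^+$, which is nonincreasing. For (5), sum (2) over $n\le y<2n$ and use $H\ge0$.

Finally, for $a\in\{a^-,a^+\}$ and any feasible action $x$,
$$-px+J_\tau(y+x)-ay\le|p-a|+\max_{y'}\big(J_\tau(y')-ay'\big).$$
Since $\mathbb E|p-a|=\phi$, both $K^\pm_\tau$ are nondecreasing. Hence $j_\tau(h_\tau)\ge K^+_{\tau+1}-K^+_\tau\ge0$, which completes (c). ∎

With $\tau$ prices left after the current one, it is optimal to buy if $p<m_\tau(y+1)$ and to sell if $y\ge1$ and $p\ge m_\tau(y)$. Because $m_\tau$ vanishes above $\tau$, this policy keeps $y_t\le T-t$ when started from zero. Allowing worthless leftovers therefore does not change $J_T(0)$.

**Lemma A.2.** For $z\in[0,1]$ and $0\le n\le y$,
$$(m_\tau(y)-z)^+\le\sup_\sigma(m_\sigma(n)-z)^+\cdot\mathbb P_{1-F(z)}(M_\tau\ge y-n),$$
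$$(z-m_\tau(y))^+\le\mathbb P_{1-F(z-)}(M_\tau<y).$$

*Proof.* Apply Jensen's inequality to (4) and split according to whether $p\le z$:
$$(m_{\tau+1}(y)-z)^+\le F(z)(m_\tau(y+1)-z)^++(1-F(z))(m_\tau(y-1)-z)^+.$$
For $y>n$, the first claimed bound satisfies this recursion with equality. It is valid at $y=n$ and at $\tau=0$, so induction proves it. For the second bound, apply the same argument to $(z-m)^+$, splitting according to whether $p<z$. ∎

### A.2 Profiles with a constant loss rate

Let $\Phi_\pm(z)=z\pm H(z)$. Both functions are nondecreasing. On $[a^+,1]$, the slope of $\Phi_+$ lies in $[1,2]$ and that of $\Phi_-$ lies in $[0,1]$. For $\lambda\ge0$ and $z\in[a^+,1]$, define $R_\lambda(z)\in[a^+,z]$ by
$$\Phi_+(R_\lambda(z))=a^+\vee(\Phi_-(z)-2\lambda).$$
Set $z_0^\lambda=1$, $z^\lambda_{y+1}=R_\lambda(z_y^\lambda)$, and $h(\lambda)=\#\{y\ge1:z_y^\lambda>a^+\}$.

**Lemma A.3.**

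(a) $z_y^\lambda$ is nonincreasing in $\lambda$, and $z_y^0-z_y^\lambda\le2\lambda y$. Also $z_y^0\to a^+$ as $y\to\infty$.

(b) $z_y^{\lambda_\tau}\le m_\tau(y)\vee a^+\le z_y^0$, so $h_\tau\ge h(\lambda_\tau)$. If $\lambda>0$ and $j_\tau(h(\lambda))\ge\lambda$, then $h_\tau\le h(\lambda)$.

(c) Let $F$ be atomic. If $F(a^+)=1$, then $h\equiv0$. Otherwise $h(\lambda)\sim\log(1/\lambda)/\log(1/r)$ as $\lambda\downarrow0$.

(d) Let $F$ be $\beta$-regular and $\nu=1/(\beta+2)$. Then $h(0)=\infty$ and
$$h(\lambda)\sim\frac{\pi\nu}{2\sin\pi\nu}\,k_+^{-\nu}\lambda^{\nu-1}\qquad(\lambda\downarrow0).$$
Along any sequence with $y\to\infty$ and $y/h(\lambda)\to0$,
$$z_y^\lambda-a^+\sim Ay^{-\alpha},\qquad A=c_+\Big(\frac{1+\alpha}4\Big)^\alpha .$$

*Proof.* (a) The map $R_\lambda(z)$ is nondecreasing and 1-Lipschitz in $z$. It is nonincreasing and 2-Lipschitz in $\lambda$. The limit of $z_y^0$ is a fixed point of $R_0$, and hence a zero of $H$.

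(b) For $y\le h_\tau$, identity (2) says that
$$m_\tau(y+1)\vee a^+=R_{j_\tau(y)}(m_\tau(y)).$$
Induction with $0\le j_\tau(y)\le\lambda_\tau$ gives the comparison for $y\le h_\tau+1$. Beyond that index, the two smaller quantities equal $a^+$. For the last claim, suppose $h_\tau>h(\lambda)$. Since $j_\tau(y)\ge\lambda$ for $y\le h(\lambda)$, the same induction gives $m_\tau(h(\lambda)+1)\le a^+$, a contradiction.

(c) and (d). If $F(a^+)=1$, then $\Phi_-=a^+$ on $[a^+,1]$, so $h\equiv0$. Otherwise write $w_y=z_y^\lambda-a^+$ and fix $\delta>0$ with $F(a^++\delta)<1$. Let $y_*$ be the first index with $w_{y_*}\le\delta$. Each earlier step, except possibly the last, lowers $w$ by at least $H(a^++\delta)$. Thus $y_*=O_\delta(1)$. Also,
$$2w_{y_*}\ge\Phi_-(a^++\delta)-a^+-2\lambda\ge2\delta\big(1-F(a^++\delta)\big)-2\lambda .$$
So $w_{y_*}$ stays bounded away from zero for small $\lambda$.

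For atomic $F$, choose $\delta$ so that $(a^+,a^++\delta]$ has no mass, and put $q=1-F(a^+)$. For $y\ge y_*$, we have $w_{y+1}=(rw_y-\lambda/(1-q))^+$. While $w$ remains positive, each step multiplies $w_y+\lambda/(1-2q)$ by $r$. This proves (c).

For regular $F$, we have $\Phi_-(z)>a^+$ whenever $z>a^+$, so $h(0)=\infty$. Fix $\eta\in(0,1/2)$. Choose $\delta$ so that $H'(a^++w)\le\eta$ and $|H(a^++w)/H_0(w)-1|\le\eta$ for $0<w\le\delta$. Put
$$I_\lambda(w)=\int_w^\infty\frac{dv}{2(\lambda+H_0(v))}.$$
For $y_*\le y<h(\lambda)$, the step $d=w_y-w_{y+1}$ equals $2\lambda+H(z_y^\lambda)+H(z^\lambda_{y+1})$. Across this step, $2\lambda+2H$ differs from $d$ by at most $\eta d$. Hence the step increases $I_\lambda$ by $1+O(\eta)$. Uniformly in small $\lambda\ge0$,
$$I_\lambda(w_y)=(1+O(\eta))\,y+O_\eta(1)\qquad(y_*\le y\le h(\lambda)).\tag{7}$$
At $y=h(\lambda)$, we have $(1-\eta)w_y\le2\lambda$, so $I_\lambda(0)-I_\lambda(w_y)\le2$. Since $\eta$ is arbitrary, $h(\lambda)\sim I_\lambda(0)$. The stated formula follows from $\int_0^\infty(1+v^{1/\nu})^{-1}dv=\pi\nu/\sin\pi\nu$.

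Now let $y\to\infty$ with $y/h(\lambda)\to0$. Then $\lambda\to0$, because $h(\lambda)\le1/(2\lambda)$. For positive $\lambda$, (7) gives $I_\lambda(w_y)/I_\lambda(0)\to0$. Rescaling the integral shows that $\lambda/H_0(w_y)\to0$. Therefore, including when $\lambda=0$,
$$y\sim I_0(w_y)=\frac{1+\alpha}4\Big(\frac{c_+}{w_y}\Big)^{\beta+1}.\qquad∎$$

### A.3 The hindsight problem

Let $V_\tau(y)$ be the hindsight counterpart of $J_\tau(y)$. Put $W_\tau(y)=V_\tau(y)-V_\tau(y-1)$, $W_\tau(0)=1$, and $\ell_T=T\phi-\mathbb EV_T(0)$.

The derivation of (4) and (6) holds pathwise, with expectations removed and $p$ an independent price placed at the front of the sequence. In particular, some optimal plan from zero ends at zero. Hence
$$\mathrm{Reg}^*(\infty,T)=L_T(0)-\ell_T.\tag{8}$$
The first identity below is AKK's Lemma F.1(a).

**Lemma A.4.** With $q(z)=F(z)\wedge(1-F(z))$,
$$\mathbb P(W_\tau(y)>z)=\mathbb P_{1-F(z)}(M_\tau\ge y)\quad(0\le z<1),\qquad\ell_T=\int_0^1\mathbb E_{q(z)}M_T\,dz.$$

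*Proof.* By the pathwise form of (4), both sides of the first identity solve
$$v_{\tau+1}(y)=F(z)v_\tau(y+1)+(1-F(z))v_\tau(y-1),$$
with the same initial and boundary values. The pathwise form of (6) then gives
$$\mathbb EV_{\tau+1}(0)-\mathbb EV_\tau(0)=\int_0^1F(z)\,\mathbb P_{1-F(z)}(M_\tau\ge1)\,dz.$$
A path stopped on first reaching $1$ has one more upward than downward step. Thus $q\,\mathbb P_{1-q}(M_\tau\ge1)$ is invariant under $q\mapsto1-q$. Since $\phi=\int_0^1 q(z)\,dz$,
$$\ell_{\tau+1}-\ell_\tau=\int_0^1 q(z)\,\mathbb P_{1-q(z)}(M_\tau=0)\,dz.$$
Time reversal gives $q\,\mathbb P_{1-q}(M_\tau=0)=q\,\mathbb P_q(S_\tau=M_\tau)=\mathbb E_q(M_{\tau+1}-M_\tau)$. Sum over $\tau$. ∎

### A.4 Restoring the capacity

**Lemma A.5.** If $h_T=O(\sqrt T)$ and $B\ge\sqrt T\log T$, then $\mathrm{Reg}^*(B,T)=\mathrm{Reg}^*(\infty,T)+o(1)$.

*Proof.* The signs $\xi_t=2\cdot\mathbf 1\{p_t<a^+\}-1$ and $\xi_t'=2\cdot\mathbf 1\{p_t>a^+\}-1$ have nonpositive means. Let $\mathcal G$ be the event that both sequences sum to less than $B/2$ over every time interval. Hoeffding's inequality gives $\mathbb P(\mathcal G^c)\le2T^2e^{-B^2/(8T)}=o(1/T)$.

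Above inventory $h_T$, the optimal uncapacitated policy satisfies $x_t\le\xi_t$. On $\mathcal G$ it therefore stays below $B$ for large $T$. The online policy with inventory $y_t\wedge B$ is feasible and agrees with it on $\mathcal G$.

For hindsight, take an optimal uncapacitated plan ending at zero that minimizes $\sum_ty_t$. Suppose $y_v>B$, and let $s<v<t$ be the nearest times with zero inventory. There cannot be both

- an $i\in(s,v]$ with $p_i\ge a^+$ and $x_i\ge0$, and
- a $k\in(v,t]$ with $p_k\le a^+$ and $x_k\le0$.

Otherwise, lowering $x_i$ by one and raising $x_k$ by one would preserve feasibility and optimality while reducing $\sum_ty_t$. Consequently $y_v\le\sum_{(s,v]}\xi_i$ or $y_v\le\sum_{(v,t]}\xi'_k$. Neither is possible on $\mathcal G$.

The capacity thus changes each expected value by at most $2T\,\mathbb P(\mathcal G^c)=o(1)$. ∎

## Appendix B. A positive median gap

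Throughout this appendix, $\Delta>0$ and $F$ is atomic or $\beta$-regular. Each side of the gap has probability $1/2$.

### B.1 Step 1: express the loss through the reserve

Put $E_T=L_T(0)-K_T^+=\sum_{y\ge1}(m_T(y)-a^+)^+$. This quantity is nondecreasing in $T$.

**Lemma B.1.** We have $L_T(0)\le\sqrt T$ and
$$\sum_{\tau<T}\lambda_\tau\mathbb P(M_{T-1-\tau}<h_\tau)\ \le\ L_T(0)-\Delta\,\mathbb EM_T\ \le\ \sum_{\tau<T}\lambda_\tau\mathbb P(M_{T-1-\tau}<h_\tau+2)+E_T+K_T^- .$$

*Proof.* Let $Pf(y)=\frac12f(y+1)+\frac12f((y-1)^+)$. This is the transition operator of the reflected fair walk, so $P^tf(0)=\mathbb Ef(M_t)$ by time reversal. Bellman's equation for the loss is
$$L_{\tau+1}(y)=\mathbb E\min_x\big\{|p-a^+|+(p-a^+)x+L_\tau(y+x)\big\}.\tag{9}$$
Buying below the gap, and selling above it whenever possible, gives
$$L_{\tau+1}(y)\le PL_\tau(y)+\tfrac12(1-a^+)\mathbf 1\{y=0\}.\tag{10}$$
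We have $L_0(y)=a^+y$ and $\frac12\sum_{t<T}\mathbb P(M_t=0)=\mathbb EM_T$. Iterating (10) therefore gives $L_T(0)\le\mathbb EM_T\le\sqrt T$.

Let $\tilde L_\tau$ be the largest minorant of $L_\tau$ whose increments lie in $[0,\Delta]$. Explicitly,
$$\tilde L_\tau(y)=\begin{cases}K_\tau^+,&y\le h_\tau,\\ L_\tau(y),&h_\tau\le y\le g_\tau,\\ K_\tau^-+\Delta y,&y\ge g_\tau.\end{cases}$$
Set $e_\tau=\tilde L_{\tau+1}-P\tilde L_\tau$ and $\delta_\tau^\pm=K^\pm_{\tau+1}-K^\pm_\tau\ge0$. We claim that
$$\delta_\tau^+\mathbf 1\{y<h_\tau\}\le e_\tau(y)\le\delta_\tau^+\mathbf 1\{y\le h_{\tau+1}\}+\delta_\tau^- .\tag{11}$$

*Lower bound.* If $p\le a^-$, the expression minimized in (9) is at least $\Delta(1-x)+\tilde L_\tau(y+x)\ge\tilde L_\tau(y+1)$. If $p\ge a^+$, it is at least $\tilde L_\tau((y-1)^+)$. Thus $P\tilde L_\tau$ is a minorant of $L_{\tau+1}$. Its increments lie in $[0,\Delta]$, so $e_\tau\ge0$. For $y<h_\tau$, the explicit formula gives $e_\tau(y)=\delta_\tau^+$.

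*Upper bound.* Note that $P\tilde L_\tau(y)\ge K_\tau^+\vee(K_\tau^-+\Delta y)$. Four cases cover all $y$.

1. If $y\le h_{\tau+1}$, then $e_\tau(y)\le\delta_\tau^+$.
2. If $y\ge g_{\tau+1}$, then $e_\tau(y)\le\delta_\tau^-$.
3. If $h_{\tau+1}<y<g_\tau$, then $P\tilde L_\tau(y)=PL_\tau(y)$, and (10) gives $e_\tau(y)\le0$.
4. Otherwise $h_{\tau+1}<y=g_\tau=g_{\tau+1}-1$. In this case
$$\tilde L_{\tau+1}(y)=K^-_{\tau+1}+\Delta y+m_{\tau+1}(y+1)-a^-,\qquad P\tilde L_\tau(y)=K_\tau^-+\Delta y+\tfrac12(m_\tau(y)-a^-).$$
Since $m_\tau(y+2)\le a^-$, (4) gives $m_{\tau+1}(y+1)\le\frac12(a^-+m_\tau(y))$. Hence $e_\tau(y)\le\delta_\tau^-$.

This proves (11). Since $\tilde L_0(y)=\Delta y$, iteration gives
$$K_T^+=\tilde L_T(0)=\Delta\,\mathbb EM_T+\sum_{\tau<T}\mathbb E\,e_\tau(M_{T-1-\tau}).$$
Insert (11) and add $E_T$. The numbers $\lambda_\tau-\delta_\tau^+=E_{\tau+1}-E_\tau$ are nonnegative and sum to $E_T$. Both stated inequalities follow. ∎

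### B.2 Step 2: bound the remaining edge costs

**Lemma B.2.** Both $K_T^-$ and $\ell_T-\Delta\,\mathbb EM_T$ are $O(1)$ for atomic $F$. Both are $O(T^{(1-\alpha)/2}\log^3T)$ for $\beta$-regular $F$.

*Proof.* By Lemma A.4, (W1) and (W3),
$$0\le\ell_T-\Delta\,\mathbb EM_T\le\int_{[0,1]\setminus[a^-,a^+]}\min\{\sqrt T,\,1/|H'(z)|\}\,dz.$$
On this domain, $|H'|\ge c$ in the atomic case. In the regular case, $|H'(z)|\ge c\,\mathrm{dist}(z,[a^-,a^+])^{1/\alpha}$. Splitting the integral at distance $T^{-\alpha/2}$ proves the hindsight bound.

For $K^-$, take $N$ large and put
$$n=\lceil\sqrt N\log N\rceil,\qquad z=F^{-1}(\tfrac12-2n/N),\qquad\omega=a^--z.$$
A walk with upward probability $1-F(z-)$ has mean step at least $4n/N$. For $N\le\tau\le2N$, Lemma A.2, (W3) and Hoeffding's inequality give
$$m_\tau(n)\le a^-+N^{-2},\qquad m_\tau(2n)\ge a^--\omega-N^{-2}.$$
The function $L_N(y)-\Delta y$ has increments $a^--m_N(y)$ and is minimized at $g_N\le N$. Summing the increments between $g_N$ and $2n$ yields
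$$L_N(2n)-2n\Delta\le K_N^-+2n\omega+C/N.$$
By (5),
$$L_{2N}(2n)-L_N(2n)\le\frac{N(\omega+2N^{-2})}{2n}\le n\omega+C/N.$$
Hence $K_{2N}^--K_N^-\le3n\omega+C/N$.

For atomic $F$, $\omega=0$ when $N$ is large. For regular $F$, $n\omega\le CN^{(1-\alpha)/2}\log^2N$. Sum over dyadic $N$ and use the monotonicity of $K^-$. ∎

### B.3 Step 3: determine the reserve

**Lemma B.3.** We have $\lambda_\tau\sim\Delta/\sqrt{2\pi\tau}$. If $F(a^+)=1$, then $h_\tau=0$. Otherwise $h_\tau\sim h(\Delta/\sqrt{2\pi\tau})$.

*Proof.* Lemma B.1 gives $c\sqrt T\le L_T(0)\le\sqrt T$. Since $\lambda_\tau$ is nonincreasing, for every integer $b\ge2$,
$$(\tau+1)\lambda_\tau\le L_{\tau+1}(0),\qquad b\tau\lambda_\tau\ge L_{b\tau}(0)-L_\tau(0).$$
Taking $b$ large shows that $\lambda_\tau\asymp(\tau+1)^{-1/2}$.

Fix $\epsilon\in(0,1)$. Put $N=\lceil\epsilon\tau\rceil$, $\lambda=(1-\epsilon)\lambda_{\tau+N}$ and $n=h(\lambda)$. By Lemma A.3, $n=o(1/\lambda)=o(\sqrt\tau)$. The right side of (3) is at most $n$. For large $\tau$, some $\sigma\in[\tau,\tau+N)$ therefore satisfies
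$$j_\sigma(n)\ge\lambda_{\tau+N}-n/N\ge\lambda .$$
Lemma A.3(b) and $h_\tau\le h_\sigma$ now give
$$h(\lambda_\tau)\le h_\tau\le h\big((1-\epsilon)\lambda_{\tau+\lceil\epsilon\tau\rceil}\big).\tag{12}$$
In particular, $E_T\le h_T=o(\sqrt T)$.

By (W2), the sums in Lemma B.1 are at most
$$C(h_T+2)\sum_{\tau<T}\big((\tau+1)(T-\tau)\big)^{-1/2}=O(h_T+1).\tag{13}$$
Together with Lemma B.2, this gives $L_T(0)\sim\Delta\sqrt{2T/\pi}$.

By monotonicity, $\lambda_\tau$ lies between its averages over $[\tau,(1+\epsilon)\tau]$ and $[(1-\epsilon)\tau,\tau]$. Letting $\tau\to\infty$ and then $\epsilon\downarrow0$ gives $\lambda_\tau\sim\Delta/\sqrt{2\pi\tau}$. Substitute this into (12), apply Lemma A.3(c) or (d), and again let $\epsilon\downarrow0$. ∎

### B.4 Step 4: sum and finish

If $F(a^+)=1$, then (8), (13) and Lemmas B.1–B.3 give bounded regret.

Otherwise $h_T\to\infty$. Set $\gamma=0$ in the atomic case, and note that $(1-\alpha)/2<\gamma$ in the regular case. The terms in Lemma B.2 are then $o(h_T)$. Since $z_y^0\to a^+$, we also have
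$$E_T\le\sum_{y=1}^{h_T}(z_y^0-a^+)=o(h_T).$$

Uniformly for $\epsilon T\le\tau\le(1-\epsilon)T$, Lemma B.3 gives $h_\tau\sim(\tau/T)^\gamma h_T$. By (W2), the other indices contribute $O(\sqrt\epsilon\,h_T)$ to either sum in Lemma B.1. Applying the asymptotic form of (W2) and letting $\epsilon\downarrow0$ gives
$$\mathrm{Reg}^*(\infty,T)\sim\frac{\Delta h_T}{\pi}\int_0^1\frac{s^\gamma\,ds}{\sqrt{s(1-s)}}=\Delta h_T\,\frac{\Gamma(\gamma+\frac12)}{\sqrt\pi\,\Gamma(\gamma+1)}.$$
Insert $h_T\sim h(\Delta/\sqrt{2\pi T})$ and apply Lemma A.5. This proves Theorem 3.1(c), and part (a) for $\Delta>0$. ∎

## Appendix C. Regular prices without a gap

We prove Proposition 3.2. Write $a=a^-=a^+$ and $\kappa=(1+\alpha)/2\in(\frac12,1]$.

### C.1 Step 1: pointwise bounds

We claim that, for all $\tau\ge0$ and $y\ge1$,
$$-C\Big(\frac y{\tau+1}\Big)^\alpha\le m_\tau(y)-a\le Cy^{-\alpha}.\tag{14}$$
The upper bound follows from Lemma A.3(b) and (d) with $\lambda=0$.

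For the lower bound, write $p=F^{-1}((1-\xi)/2)$ with $\xi$ uniform on $(-1,1)$. Choose $C\ge1$ so that $a-p\le C(\xi^+)^\alpha$. The bound is immediate at $y=0$ and whenever $y\ge\tau+1$, which covers $\tau=0$.

Assume it holds at $\tau$, and put $n=\tau+1$. For $1\le y\le n$, (4) and Jensen's inequality give
$$a-m_{\tau+1}(y)\le C\Big[\mathbb E\,\mathrm{clip}\Big(\xi;\frac{y-1}n,\frac{y+1}n\Big)\Big]^\alpha .$$
The expectation equals $y/n-y/n^2$ for $y<n$, and $1-1/n+1/(4n^2)$ for $y=n$. Both values are at most $y/(n+1)$. This closes the induction.

### C.2 Step 2: the order of the loss rate

By Lemma A.3(a), (b) and (14),
$$m_{2N}(y)-m_N(y)\le z_y^0-z_y^{\lambda_N}+(a-m_N(y))^+\le2\lambda_Ny+C(y/N)^\alpha .$$
Substitution into (3) gives
$$0\le\sum_{\tau=N}^{2N-1}\big(\lambda_\tau-j_\tau(y)\big)\le\lambda_N\,y(y+1)+Cy(y/N)^\alpha .\tag{15}$$
For $N\ge64$, take $y=2\lfloor\sqrt N/8\rfloor$, so that $y(y+1)\le N/8$. By (5) and (14), $j_\tau(y)\le CN^{-\kappa}$ for $\tau\ge N$. Therefore
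$$\lambda_{2N}\le\tfrac18\lambda_N+CN^{-\kappa}.$$
Since $2^\kappa/8<1$, iteration and monotonicity give
$$\lambda_\tau\le C\tau^{-\kappa}.\tag{16}$$

### C.3 Step 3: the lower bound on regret

Lemma A.4 and (W3), together with $(1-F)/F\le e^{-2H'}$ on $[a,1]$, give
$$\mathbb EW_T(y)-a\le\int_a^1e^{-2yH'(z)}dz\sim\bar Ay^{-\alpha},\qquad\bar A=c_+\Gamma(1+\alpha)4^{-\alpha}.$$
The asymptotic, as $y\to\infty$, follows by substituting $z=a+y^{-\alpha}\zeta$ and using dominated convergence. Since $\Gamma(1+\alpha)\le1<(1+\alpha)^\alpha$, we have $\bar A<A$.

Fix $A'\in(\bar A,A)$. Because $1-\nu=1/(2\kappa)$, (16) implies $h(\lambda_\tau)\ge c\sqrt\tau$ for large $\tau$. Lemma A.3(b) and (d) therefore provide $y_1$ and $\epsilon_1>0$ such that
$$m_\tau(y)-a\ge A'y^{-\alpha}\qquad(y_1\le y\le\epsilon_1\sqrt\tau).\tag{17}$$

Take $n=\lfloor\epsilon_1\sqrt T\rfloor$. Hindsight dominates the online value from every initial inventory, so $\mathbb EV_T(n)\ge J_T(n)$. Hence
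$$\mathrm{Reg}^*(\infty,T)=\mathbb EV_T(n)-J_T(n)+\sum_{y=1}^n\big(m_T(y)-\mathbb EW_T(y)\big)\ge c\sum_{y=1}^ny^{-\alpha}-C.\tag{18}$$
The last sum has the same order as $\sum_{\tau\le T}\tau^{-\kappa}$.

### C.4 Step 4: the scaling limit

*Compactness.* Define
$$u_N(s,x)=N^{\alpha/2}\big(m_{\lfloor Ns\rfloor}(\lfloor\sqrt Nx\rfloor)-a\big).$$
These functions are monotone in each variable. By (14), they are eventually uniformly bounded on each compact subset of $(0,\infty)^2$. Every subsequence therefore has a further subsequence converging almost everywhere and in $L^1_{\rm loc}$ to some $u$.

*The equation.* Subtracting (2) at adjacent inventories gives
$$m_{\tau+1}(y)=\frac{m_\tau(y+1)+m_\tau(y-1)}2+\frac{H(m_\tau(y+1))-H(m_\tau(y-1))}2 .$$
Also, $N^\kappa H(a+N^{-\alpha/2}\zeta)\to H_0(\zeta)$ locally uniformly. Summation by parts against a smooth compactly supported function shows that $u$ solves (1) in distributions.

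We use three standard interior estimates for a locally bounded solution of $u_s-\frac12u_{xx}=G$; see Ladyzhenskaya, Solonnikov and Ural'tseva (1968, Chapter IV).

- If $G$ is the $x$-derivative of a locally bounded function, then $u_x\in L^q_{\rm loc}$ for every finite $q$.
- If $G\in L^q_{\rm loc}$ for every finite $q$, then $u$ and $u_x$ are locally Hölder.
- If $G$ is locally Hölder, then $u\in C^{1,2}$.

Apply them in turn to $G=(H_0(u))_x$, noting that $H_0'$ is locally Lipschitz. Thus $u$ is a classical solution. Since $u$ is continuous and the $u_N$ are monotone, the convergence is locally uniform.

*Boundary values.* The growth bounds follow from (14), and (17) gives $u(s,0+)=+\infty$.

Fix $\zeta>0$. Apply the first bound of Lemma A.2 with $z=a-\zeta N^{-\alpha/2}$, $y=\lfloor\sqrt Nx\rfloor$ and $n=\lfloor y/2\rfloor$. For $q\ge1/2$, coupling with the fair walk gives $\mathbb E_qM_\tau\le\sqrt\tau+(2q-1)\tau$. Markov's inequality and (14) yield, in the limit,
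$$u(s,x)+\zeta\le\big(\zeta+Cx^{-\alpha}\big)\,\frac{2\big(\sqrt s+|H_0'(-\zeta)|\,s\big)}x .\tag{19}$$
Letting $s\downarrow0$ and then $\zeta\to\infty$ gives $u(0+,x)=-\infty$. So $u$ is admissible.

*Uniqueness.* Let $u$ and $v$ be admissible, and fix $\epsilon>0$. Put $\bar u(s,x)=u(s,x+\epsilon)$, $\bar v(s,x)=v(s+\epsilon,x)$ and $w=\bar u-\bar v$. Since $H_0'$ is increasing and $\bar v_x\le0$,
$$w_s\le\tfrac12w_{xx}+H_0'(\bar u)\,w_x\qquad\text{wherever }w>0.\tag{20}$$
The function $\bar u$ is bounded above, so we may choose a positive $b>\frac12+\sup H_0'(\bar u)$. For $\eta,s_1>0$, let $\chi=\eta e^{x+bs}$ and consider $w-\chi$ on $(0,s_1]\times(0,\infty)$. It is negative in three regions:

- for large $x$, uniformly in $s$, because $w\le C_\epsilon(1+x)$;
- for small $x$, uniformly in $s$, because $\bar v\ge v(\epsilon,x)\to+\infty$;
- for small $s$ and bounded $x$, because $\bar u\le u(s,\epsilon)\to-\infty$.

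A positive supremum would therefore be attained. At that point $w>0$, $w_s\ge b\chi$, $w_x=\chi$ and $w_{xx}\le\chi$, contradicting (20). Letting $\eta\downarrow0$ and then $\epsilon\downarrow0$ gives $u\le v$. By symmetry, $u=v$.

*Consequences.* The whole sequence $u_N$ converges to $u$. For $\theta>0$, the function $\theta^{\alpha/2}u(\theta s,\sqrt\theta x)$ is also admissible, so
$$u(s,x)=s^{-\alpha/2}u(1,x/\sqrt s).$$
Finally, (19) shows that $u(1,x)<0$ for large $x$. Hence $h_T=O(\sqrt T)$, and Lemma A.5 applies.

### C.5 Step 5: identify the constants and finish

*The online loss.* Put $\iota=-\frac12u_x-H_0(u)$. Then $\iota_x=-u_s\le0$, so the limit $\Lambda$ exists in $(-\infty,\infty]$. By scaling, $\iota(s,0+)=\Lambda s^{-\kappa}$.

Average (2) over $N\le\tau<2N$ and $\epsilon\sqrt N\le y\le2\epsilon\sqrt N$. The differences of $m$ telescope. The average of $N^\kappa j_\tau(y)$ therefore converges to the average of $\iota$ over $[1,2]\times[\epsilon,2\epsilon]$.

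By (15) and (16), for large $N$ the former average differs from that of $N^\kappa\lambda_\tau$ by $O(\epsilon)$. Let $N\to\infty$ and then $\epsilon\downarrow0$. Monotone convergence and (16) give $\Lambda<\infty$ and
$$\sum_{\tau=N}^{2N-1}\lambda_\tau=(\Lambda+o(1))\sum_{\tau=N}^{2N-1}\tau^{-\kappa}.$$
Sum over the blocks $N=\lfloor T/2^i\rfloor$, $i\ge1$. At most one index is omitted per block, and these indices contribute $O(1)$ by (16). Since $\sum\tau^{-\kappa}$ diverges,
$$L_T(0)=(\Lambda+o(1))\sum_{\tau=1}^T\tau^{-\kappa}.$$

*The hindsight loss.* By Lemma A.4 and (W4),
$$\ell_\tau-\ell_{\tau-1}=\tau^{-1/2}\int_0^1\mathbb E_{q(z)}\big(S_\tau/\sqrt\tau\big)^+dz.$$
Substitute $z=a+\tau^{-\alpha/2}\zeta$. The mean of $S_\tau/\sqrt\tau$ is $-d$, where $d=\sqrt\tau|H'(z)|$. We have $d\to|H_0'(\zeta)|$ and $d\ge c|\zeta|^{1/\alpha}$.

By the central limit theorem, the integrand tends to $\mathbb E(Z-|H_0'(\zeta)|)^+$. Hoeffding's inequality bounds it by $Ce^{-d^2/2}$. Dominated convergence gives $\ell_\tau-\ell_{\tau-1}\sim\bar\Lambda\tau^{-\kappa}$.

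Combining the two losses through (8) and Lemma A.5 yields
$$\mathrm{Reg}^*(B,T)=(\Lambda-\bar\Lambda+o(1))\sum_{\tau=1}^T\tau^{-\kappa}.$$
The lower bound (18) forces $\Lambda>\bar\Lambda$. ∎

## Appendix D. A median inside an atom

Let $F$ be atomic with $\Delta=0$ and median $a$. Then
$$\epsilon=\min\{F(a)-\tfrac12,\ \tfrac12-F(a-)\}\in(0,\tfrac12].$$
Define the target $b_t=\min\{\epsilon t,\epsilon(T-t),B/2\}$. Let $X_t$ start at zero, move up by one when $p_t<a$, and move down by one when $p_t>a$. When $p_t=a$, it moves up if $X_{t-1}<b_{t-1}$ and down otherwise.

The distance $D_t=|X_t-b_t|$ has increments bounded by two. When $D_{t-1}\ge2$, its conditional mean increment is at most $-\epsilon$. We apply the exponential drift argument of Hajek (1982). For $\theta=\epsilon/8$, on the event $D_{t-1}\ge2$,
$$\mathbb E\big[e^{\theta(D_t-D_{t-1})}\mid p_1,\dots,p_{t-1}\big]\le1-\theta\epsilon+4\theta^2<1.$$
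Off that event, $D_t\le4$. Hence $\mathbb Ee^{\theta D_t}\le C$, uniformly in $t$ and $T$.

The policy with inventory $y_t=\mathrm{clip}(X_t;0,B\wedge(T-t))$ is online and feasible. If $y_t\ne X_t$, then $D_t>b_t$. Therefore
$$\sum_t\mathbb P(y_t\ne X_t)\le C\sum_te^{-\theta b_t}=O(1).$$

Every feasible plan earns $\sum_t(a-p_t)x_t\le\sum_t|p_t-a|$. Our policy attains the $t$th term of this bound whenever $y_{t-1}=X_{t-1}$ and $y_t=X_t$. It loses at most two at each other step. Its regret is thus $O(1)$, which completes the proof of Theorem 3.1. ∎

## Appendix E. Proofs of the algorithmic results

### E.1 Proof of Proposition 4.1

Let $W^B_\tau(y)$ be the hindsight marginal value under capacity $B$, and put $n=\lfloor T^{1/8}\rfloor$. Consider times $t\le T/2$ and inventories $y<n$. For large $T$, buying and holding are feasible there, and so is selling when $y\ge1$. We use two results of AKK for uniform prices.

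- The regret of STARS is a sum of nonnegative expected one-step compensations. Given the past, the compensation at such a state has mean at least $\frac12\mathrm{Var}\,W^B_{T-t}(y+1)$ (their Propositions 4.4 and E.3(b)).
- Uniformly over $1\le y\le n$, $T/2\le\tau\le T$ and $0<z<1/2$ (their Lemmas F.1–F.3),
$$\Big(\frac{1-2z}{1+2z}\Big)^y-o(1)\le\mathbb P\big(W_\tau^B(y)>\tfrac12+z\big)\le\Big(\frac{1-2z}{1+2z}\Big)^y\le e^{-4yz}.$$

It follows that $W^B_\tau(y)\le\frac12+\frac1{8y}$ with probability at least $1-e^{-1/2}$. Also, $W^B_\tau(y)>\frac12+\frac1{4y}$ with probability at least $\frac13-o(1)$. Its variance is therefore at least $c/y^2$. With $\sigma=\min\{t:y_t=n\}\wedge\lfloor T/2\rfloor$, we obtain
$$\mathrm{Reg}(\mathsf{STARS};B,T)\ge cQ,\qquad Q=\mathbb E\sum_{t=1}^\sigma(2y_{t-1}+1)^{-2}.$$

Integrating the upper tail gives $\mathbb EW_\tau^B(y)\le b_y:=\frac12+\frac1{4y}$. The thresholds of STARS are unbiased sample means, and the current price is uniform. At inventory $y$, STARS thus buys with probability at most $b_{y+1}$. If $y\ge1$, it sells with probability at least $1-b_y$.

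Define
$$G_y=\frac1{(2y+1)b_{y+1}}\sum_{i=0}^y\frac1{2i+1},\qquad\Psi(y)=\sum_{i<y}G_i .$$
Since $(2y+1)(1-b_y)=(2y-1)b_y$, the conditional mean increment of $\Psi$ at $y<n$ is at most
$$b_{y+1}G_y-(1-b_y)G_{y-1}=(2y+1)^{-2},$$
with the second term omitted at $y=0$. Optional stopping gives $Q\ge\Psi(n)\,\mathbb P(y_\sigma=n)$, and $\Psi(n)\ge c\log^2n$.

Directly from its definition, we also have $Q\ge\lfloor T/2\rfloor(2n+1)^{-2}\,\mathbb P(y_\sigma<n)$. One of the two probabilities is at least $1/2$. In either case $Q\ge c\log^2T$. ∎

### E.2 Proof of Proposition 4.2

Condition on the sample. Let $\hat F$ be its empirical distribution function, and put $\varepsilon=\int_0^1|\hat F-F|$. With the convention $\hat m_\tau(B+1)=0$, the derivation of (4) applies under capacity $B$. Thus the $\hat m_\tau$ are the marginal values of the optimal value functions $\hat J_\tau$ for $\hat F$. The policy $\hat\pi_N$ is greedy for $\hat J$, and it ends at zero because $\hat m_\tau$ vanishes above $\tau$.

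By (6), applying the Bellman operator for $F$ to $\hat J_\tau$ gives
$$\hat J_\tau(y)+\int_0^{\hat m_\tau(y+1)}F(z)\,dz+\int_{\hat m_\tau(y)}^1(1-F(z))\,dz .$$
The two intervals do not overlap, so this differs from $\hat J_{\tau+1}(y)$ by at most $\varepsilon$.

By induction, the true optimal value and the true value of $\hat\pi_N$ are each within $T\varepsilon$ of $\hat J_T(0)$. Finally, $\mathbb E|\hat F(z)-F(z)|\le1/(2\sqrt N)$ for every $z$. The additional regret is therefore at most $2T\,\mathbb E\varepsilon\le T/\sqrt N$. ∎
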